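\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\cotB}{\mathbin{\Box_B}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Simplicial Hopf monoids]{Simplicial Hopf monoids.\\
{\footnotesize Crossed modules and the Dold--Kan decomposition without cocommutativity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moore complex of a simplicial Hopf algebra, and its relation to crossed
modules, have been understood under cocommutativity assumptions. We study what
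holds without them, for Hopf monoids with invertible antipode in symmetric
monoidal categories with split idempotents.
\begin{itemize}
\item[-] Every simplicial Hopf monoid has a natural Dold--Kan decomposition in
degrees at most 3.
\item[-] This bound is sharp. There is a simplicial Hopf monoid with no such
decomposition in degree 4, and no universal formula provides one for complex
Hopf algebras.
\item[-] Simplicial Hopf monoids of Moore length 1 are equivalent to internal
groupoids, and to Majid's braided crossed modules.
\end{itemize}
The first result rests on relative Hopf modules, the second on a congruence for
traces of idempotents, and the third on a Hopf monoid structure on cotensor
powers.
\end{abstract}

\maketitle

\section*{Introduction}

A crossed module of groups \cite{Whitehead} can be presented as a category
object in groups \cite{BrownSpencer}, as a reflexive graph of groups in which
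the kernels of the source and the target commute \cite{Loday}, or as a
simplicial group of Moore length 1. Behind the last description stands a general
structure theorem: the $n$-simplices of a simplicial group form an iterated
semidirect product of copies of the terms $N_k$ of its Moore complex
\cite{CarrascoCegarra}. For a simplicial object $S$ in a monoidal category, this
{\em Dold--Kan decomposition} takes the form
\begin{equation}\label{eq:DK}\tag{$\ast$}
S_n\ \cong\ \bigotimes_{k=0}^n N_k^{\ot\binom nk}.
\end{equation}

For cocommutative Hopf algebras all of this remains true
\cite{Villanueva,GSV,Emir}. B\"ohm \cite{BohmII,BohmIII} proved the equivalences
for monoids in monoidal categories, relative to a class of spans. Applied to
bimonoids, her theorem still requires the source and the target to be cocentral,
so that the bimonoid of objects is cocommutative. In
\cite[Example 2.4]{BohmIII} she explains why her method needs such an
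assumption.

Beyond the cocommutative case two problems were left open. Majid \cite{Majid}
introduced {\em braided crossed modules} over arbitrary Hopf algebras, but
without the corresponding groupoids, which he expected to require new ideas.
Emir and Paseka \cite{EmirPaseka} related braided crossed modules to simplicial
Hopf algebras through Radford's theorem \cite{Radford}, as a first step towards
a Moore complex of an arbitrary simplicial Hopf algebra. (The Hopf 2-algebras of
\cite{Han} are a different generalization, based on Hopf algebroids.) The aim of
this paper is to solve the first problem, and to determine exactly how far a
general Dold--Kan decomposition extends. We work with Hopf monoids in a
symmetric monoidal category in which idempotents split, and we assume only that
their antipodes are invertible.

Section \ref{sec:coinv} treats Hopf monoids with up to three idempotent
endomorphisms. Radford's theorem splits off the image of one of them, but the
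complement is not a Hopf monoid in the original category. We show that two more
factors can be split off nevertheless, by using a different side of the
multiplication or the comultiplication each time.

In Section \ref{sec:Moore} this gives the decomposition \eqref{eq:DK} for
$n\leq 3$, and a coarser decomposition in all degrees (Theorem \ref{thm:DK} and
Corollary \ref{cor:DK}). It also gives a meaning to Moore lengths 0, 1 and 2.

In Section \ref{sec:equivalence} we prove that simplicial Hopf monoids of Moore
length 1 are equivalent to braided crossed modules, to reflexive graphs with
commuting one-sided kernels, and to internal categories in the sense of
\cite{Aguiar}, which turn out to be groupoids (Theorem \ref{thm:equivalence}).
The main point is that the cotensor powers carry a comultiplication which is
{\em not} inherited from the monoidal powers. Quasitriangular Hopf algebras and
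non-abelian 1-cocycles provide examples outside the earlier theories.

Section \ref{sec:obstruction} shows that the bound 3 is not an artefact of our
method. We construct a simplicial Hopf monoid for which \eqref{eq:DK} fails at
$n=4$, whatever objects $N_k$ are chosen (Theorem \ref{thm:nogo}). It lives in a
category of linear presheaves. For ordinary complex Hopf algebras it implies
that no universal formula gives a decomposition in degree 4 (Corollary
\ref{cor:formula}). We do not decide whether, over a field, such a decomposition
can be obtained by other means.

\section{Coinvariants of idempotent endomorphisms}
\label{sec:coinv}

Throughout, $\mathsf M$ is a symmetric monoidal category with monoidal unit $I$
in which idempotents split. An example is the category of modules over a
commutative ring. All Hopf monoids have an invertible antipode $z$. Their unit,
counit and comultiplication are denoted by $u$, $\varepsilon$ and $\delta$. We
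write morphisms in terms of elements, with $\delta(x)=x_1\ot x_2$ and with
$x\mapsto x_0\ot x_1$ for right coactions. The subobjects that we define by
equations will be split equalizers. So they are retracts, and they are preserved
by the monoidal product with any object. Thus each computation with elements
stands for an equality of morphisms in $\mathsf M$.

Let $f$ be an idempotent Hopf endomorphism of a Hopf monoid $E$, with image
$E_f$. Put
$$
L=\{x\in E\mid f(x_1)\ot x_2=1\ot x\},\qquad
\lambda(x)=fz(x_1)x_2,\qquad \overline\lambda(x)=z(x_1)f(x_2).
$$
The morphisms $\lambda$ and $\overline\lambda$ are convolution inverses, both
take values in $L$, and $\lambda$ is the identity on $L$. The retract $L$ is a
submonoid, it satisfies $\delta(L)\subseteq L\ot E$, and it is stable under the
adjoint action $l\triangleleft x=z(x_1)lx_2$. On $L$ we have $f=u\varepsilon$.
Finally, $\lambda(f(x)y)=\varepsilon(x)\lambda(y)$.

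The following is a split version of the structure theorem for relative Hopf
modules \cite{Takeuchi}.

\begin{lemma}\label{lem:Hopf}
For a right $E$-comodule $X$ put
$X^f=\{x\in X\mid x_0\ot x_1=x_0\ot f(x_1)\}$.
\begin{itemize}
\item[(1)] Let $X$ be also a right $L$-module, such that the coaction takes $xl$
to $x_0l_1\ot x_1l_2$. Then $X^f$ is an $E_f$-comodule, and it is the image of
the idempotent $\pi(x)=x_0\overline\lambda(x_1)$. We have
$\pi(xl)=\pi(x)\varepsilon(l)$, and the action $X^f\ot L\to X$ is invertible.
\item[(2)] Let $X$ be also a left $L$-module, such that the coaction takes $lx$
to $l_1x_0\ot l_2x_1$. Then $X^f$ is an $E_f$-comodule and a retract of $X$, and
the action $L\ot X^f\to X$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\delta\overline\lambda(h)=\overline\lambda(h_2)\ot z(h_1)f(h_3)$, the
coaction takes $\pi(x)$ to $\pi(x_0)\ot f(x_1)$. Since
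$\overline\lambda f=u\varepsilon$, the morphism $\pi$ is the identity on $X^f$.
This proves the claims about $X^f$. For $l\in L$ and $h\in E$,
$$
l_1\overline\lambda(hl_2)=l_1z(l_2)\overline\lambda(h)f(l_3)
=\overline\lambda(h)\varepsilon(l),
$$
so $\pi(xl)=\pi(x)\varepsilon(l)$. The inverse of the action is
$x\mapsto\pi(x_0)\ot\lambda(x_1)$. Indeed, $\pi(x_0)\lambda(x_1)=x$, and for
$v\in X^f$
$$
\pi(v_0l_1)\ot\lambda(v_1l_2)=\pi(v_0)\ot\lambda(f(v_1)l)=v\ot l .
$$

(2) Apply part (1) to $E$ with the opposite multiplication and the antipode
$z^{-1}$.
\end{proof}

For $X=E$ we recover Radford's isomorphism $E_f\ot L\cong E$.

Now let $H$ be a Hopf monoid with commuting idempotent Hopf endomorphisms $f$
and $e$, and let $L\subseteq H$ be defined by $f$ as above. Then $e$ preserves
$L$, and $L_e:=e(L)$ is the analogous subobject of $H_e$. Put
\begin{equation}\label{eq:N}
N=\{x\in L\mid x_1\ot e(x_2)=x_1\ot fe(x_2)\}.
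\end{equation}

\begin{proposition}\label{prop:two}
$N$ is a submonoid and a retract of $L$, and the multiplication
$N\ot L_e\to L$ is invertible.
\end{proposition}

\begin{proof}
Both sides of the equation in \eqref{eq:N} are multiplicative in $x$. For the
rest, apply Lemma \ref{lem:Hopf}~(1) to $E=H_e$ and $X=L$, with the coaction
$x\mapsto x_1\ot e(x_2)$.
\end{proof}

Consider a third idempotent Hopf endomorphism $g$ such that
\begin{equation}\label{eq:g}
ge=eg\qquad\text{and}\qquad fgf=fg=gfg.
\end{equation}
Then $f$ and $e$ restrict to $H':=H_g$. Denote by $L'\subseteq L$,
$L'_e\subseteq L_e$ and $N'\subseteq N$ the corresponding subobjects of $H'$.
The equality $fgf=fg$ implies $g(L)=L'$, and hence $g(L_e)=L'_e$. Note that $g$
need not preserve $N$.

\begin{proposition}\label{prop:three}
There is a retract $T$ of $N$ for which the multiplication $N'\ot T\to N$ is
invertible. It contains the unit and it is natural in $(H,f,e,g)$.
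\end{proposition}

\begin{proof}
We equip the object $X:=N\ot L'_e$ with two Hopf module structures and compare
their coinvariants. It is a right $L'_e$-module in the obvious way. By
Proposition \ref{prop:two} there is a morphism
$$
q:L\to X,\qquad q(nl)=n\ot g(l)\qquad (n\in N,\ l\in L_e).
$$
It is split by the multiplication, and $q(xl)=q(x)g(l)$ for $x\in L$ and
$l\in L_e$. A morphism $\phi$ out of $L$ factors through $q$ as soon as
$\phi(xl)=\phi(xg(l))$ for all such $x$ and $l$; the same holds in the presence
of further monoidal factors. For $a\in L'$ we have
$$
q(axl)=q(ax)g(l),\qquad
q(x_1l_1)\ot g(x_2l_2)=q(x_1)g(l_1)\ot g(x_2)g(l_2),
$$
and these expressions do not change if $l$ is replaced by $g(l)$. So the
formulas
$$
a\,q(x):=q(ax),\qquad q(x)\mapsto q(x_1)\ot g(x_2)
$$
define a left $L'$-action and a right $H'$-coaction on $X$. Their axioms, and
the compatibility conditions used below, are inherited from $L$ along the split
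epimorphism $q$.

First apply Lemma \ref{lem:Hopf}~(1) to $E=H'_e$, the right $L'_e$-action, and
the coaction followed by $e$. It shows that
$$
W=\{w\in X\mid w_0\ot e(w_1)=w_0\ot fe(w_1)\}
$$
is the image of an idempotent $\pi$ with
$\pi(n\ot l)=\pi(n\ot 1)\varepsilon(l)$. The morphism
$\kappa:=1\ot\varepsilon:X\to N$ satisfies $\kappa\pi=\kappa$, because
$\varepsilon\overline\lambda=\varepsilon$. Hence $\kappa$ restricts to an
isomorphism $W\to N$, with inverse $n\mapsto\pi(n\ot1)$.

Next apply Lemma \ref{lem:Hopf}~(2) to $E=H'$ and the left $L'$-action. It shows
that the action $L'\ot V\to X$ is invertible, where $V:=X^f$. Under this
isomorphism, the two sides of the equation defining $W$ take $a\ot v$ to
$$
a_1v_0\ot e(a_2)e(v_1)\qquad\text{and}\qquad a_1v_0\ot fe(a_2)e(v_1).
$$
Here we used that $fe(v_1)=ef(v_1)=e(v_1)$. The morphism
$$
H'_e\ot V\to V\ot H'_e,\qquad h\ot v\mapsto v_0\ot h\,e(v_1)
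$$
has the inverse $v\ot h\mapsto h\,z^{-1}e(v_1)\ot v_0$. So the factor $e(v_1)$
can be cancelled, and what remains is the pair of morphisms defining $N'$,
multiplied monoidally by $V$. Therefore the action restricts to an isomorphism
$N'\ot V\to W$.

For $a\in N'\subseteq N$ we have $a(n\ot l)=an\ot l$, so $\kappa$ is left
$N'$-linear. Consequently
$$
N'\ot V\to N,\qquad a\ot v\mapsto a\,\kappa(v)
$$
is invertible. Since $u:I\to N'$ is split by $\varepsilon$, the restriction of
$\kappa$ to $V$ is a split monomorphism. Let $T$ be the retract that it defines.
It contains the unit because $1\ot1\in V$, and each step of the construction is
natural.
\end{proof}

\section{The Moore length}
\label{sec:Moore}

Let $S$ be a simplicial Hopf monoid in $\mathsf M$, with faces $\partial_i$ and
degeneracies $\sigma_i$. On $S_n$ consider the idempotents
$$
f=\sigma_0\partial_0\quad(n\geq1),\qquad
e=\sigma_{n-1}\partial_n\quad(n\geq2),\qquad
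g=\sigma_1\partial_1\quad(n\geq3).
$$
They are induced by the maps $[n]\to[n]$ which move a single vertex, namely
$0\mapsto1$, $n\mapsto n-1$ and $1\mapsto2$, respectively. Hence $e$ commutes
with $f$ and $g$. Each of $fg$, $fgf$ and $gfg$ is induced by the map sending
both $0$ and $1$ to $2$, so \eqref{eq:g} holds. Denote the objects $L$, $N$ and
$T$ of Section \ref{sec:coinv} by $S_n^{(1)}$, $S_n^{(2)}$ and $S_n^{(3)}$. Thus
\begin{align*}
S_n^{(1)}&=\{x\in S_n\mid\partial_0(x_1)\ot x_2=1\ot x\},\\
S_n^{(2)}&=\{x\in S_n^{(1)}\mid
x_1\ot\partial_n(x_2)=x_1\ot\sigma_0\partial_0\partial_n(x_2)\}.
\end{align*}
The {\em Moore objects} of $S$ are $N_0:=S_0$ and $N_k:=S_k^{(k)}$ for
$k=1,2,3$.

\begin{theorem}\label{thm:DK}
For every simplicial Hopf monoid $S$, the following natural morphisms are
invertible.
$$
\begin{array}{lll}
y_{(n,0)}:S_{n-1}\ot S_n^{(1)}\to S_n,&
a\ot x\mapsto\sigma_0(a)x&(n\geq1),\\[3pt]
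y_{(n,1)}:S_n^{(2)}\ot S_{n-1}^{(1)}\to S_n^{(1)},&
x\ot a\mapsto x\,\sigma_{n-1}(a)&(n\geq2),\\[3pt]
y_{(n,2)}:S_{n-1}^{(2)}\ot S_n^{(3)}\to S_n^{(2)},&
a\ot x\mapsto\sigma_1(a)x&(n\geq3).
\end{array}
$$
\end{theorem}

\begin{proof}
The degeneracies $\sigma_0$, $\sigma_{n-1}$ and $\sigma_1$ identify $S_{n-1}$
with the images of $f$, $e$ and $g$. By the simplicial identities,
$\sigma_{n-1}$ intertwines the idempotents $f$ in degrees $n-1$ and $n$ if
$n\geq2$. Likewise $\sigma_1$ intertwines both $f$ and $e$ if $n\geq3$. So the
three claims are Lemma \ref{lem:Hopf}~(1) for $X=E=S_n$, Proposition
\ref{prop:two} and Proposition \ref{prop:three}.
\end{proof}

Iterating these isomorphisms gives the following.

\begin{corollary}\label{cor:DK}
For all $n\geq 0$, multiplication of degeneracies in a suitable order is a
natural isomorphism
$$
N_0\ot N_1^{\ot n}\ot N_2^{\ot\binom n2}\ot
\bigotimes_{m=3}^n\big(S_m^{(3)}\big)^{\ot\binom{n-m+2}2}\ \cong\ S_n .
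$$
In particular, the Dold--Kan decomposition \eqref{eq:DK} holds for $n\leq3$.
\end{corollary}

Explicitly, $S_1=\sigma_0N_0\cdot N_1$ and
$S_2=\sigma_0S_1\cdot N_2\cdot\sigma_1N_1$, while
$$
S_3=\sigma_0S_2\cdot\sigma_1N_2\cdot N_3\cdot\sigma_2N_2\cdot\sigma_2\sigma_1N_1 .
$$
The next definition is modelled on \cite[Corollary 1.9]{BohmIII}.

\begin{definition}\label{def:length}
Let $l\in\{0,1,2\}$. A simplicial Hopf monoid $S$ has {\em Moore length $l$} if
$u:I\to S_n^{(l+1)}$ is invertible for all $n>l$.
\end{definition}

As in \cite{BohmIII}, this is an upper bound on the length. By Corollary
\ref{cor:DK}, such an $S$ satisfies \eqref{eq:DK} in all degrees, with $N_k=I$
for $k>l$.

\begin{example}
If each $S_n$ is cocommutative, then $S_n^{(1)}$, $S_n^{(2)}$ and $S_n^{(3)}$
are the joint Hopf kernels of $\{\partial_0\}$, $\{\partial_0,\partial_n\}$ and
$\{\partial_0,\partial_1,\partial_n\}$. So we recover the usual Moore objects, up
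to the choice of the omitted face. In general Hopf kernels are too small. The
restriction of functions from the symmetric group on three letters to a subgroup
of order 2 is a split epimorphism of Hopf algebras. Its Hopf kernel is trivial,
whereas $L$ has dimension 3.
\end{example}

\begin{example}
For a simplicial Hopf algebra over a field, of finite dimension $h_n$ in degree
$n$, Theorem \ref{thm:DK} shows that $h_{n-1}^2$ divides $h_nh_{n-2}$, and that
$h_{n-1}^3h_{n-3}$ divides $h_nh_{n-2}^3$.
\end{example}

\section{Equivalence of braided crossed modules and simplicial Hopf monoids of
Moore length 1}
\label{sec:equivalence}

A {\em reflexive graph} consists of Hopf morphisms $i:B\to A$ and $s,t:A\to B$
with $si=ti=1$. We regard $B$ as a subobject of $A$, and we put
$$
L=\{x\in A\mid t(x_1)\ot x_2=1\ot x\},\qquad
R=\{x\in A\mid x_1\ot s(x_2)=x\ot1\}.
$$
These are the images of the convolution invertible idempotents
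$\lambda(x)=tz(x_1)x_2$ and $\rho(x)=x_1sz(x_2)$. We have
$\delta(L)\subseteq L\ot A$ and $\delta(R)\subseteq A\ot R$, and the
multiplications $B\ot L\to A$ and $R\ot B\to A$ are invertible.

We regard $A$ as a left $B$-comodule via $t$ and as a right $B$-comodule via
$s$. For any right $B$-comodule $X$, the cotensor product $X\cotB A$ is a split
equalizer, and
\begin{equation}\label{eq:coten}
X\ot L\to X\cotB A,\qquad x\ot l\mapsto x_0\ot x_1l
\end{equation}
is an isomorphism with inverse $1\ot\lambda$. So the cotensor powers
$A_n:=A\cotB\cdots\cotB A$ exist, and they are submonoids of $A^{\ot n}$. Put
$A_0:=B$. They are not subcomonoids in general, as one sees already for $A=B$.

For a Hopf monoid $R$ in the category of left Yetter--Drinfeld $B$-modules, we
denote the action by $\triangleright$, the coaction by
$r\mapsto r_{-1}\ot r_0$, the comultiplication by $r\mapsto r^1\ot r^2$ and the
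antipode by $\underline z$.

\begin{theorem}\label{thm:equivalence}
The following categories are equivalent.
\begin{itemize}
\item $\mathsf{Simp}^1\mathsf{Hopf}(\mathsf M)$, whose\\
\underline{objects} are the simplicial Hopf monoids of Moore length 1;\\
\underline{morphisms} are the simplicial Hopf morphisms.
\item $\mathsf{Cat}^1\mathsf{Hopf}(\mathsf M)$, whose\\
\underline{objects} are the reflexive graphs such that
\begin{equation}\label{eq:Peiffer}
rl=lr\qquad\text{for all }r\in R,\ l\in L;
\end{equation}
\underline{morphisms} are the morphisms of reflexive graphs.
\item $\mathsf{CatHopf}(\mathsf M)$, whose\\
\underline{objects} are reflexive graphs with a monoid morphism
$d:A\cotB A\to A$ which is $B$-bicolinear, associative, and has the unit $i$;\\
\underline{morphisms} are the morphisms of reflexive graphs that preserve $d$.
\item $\mathsf{BrXmod}(\mathsf M)$, whose\\
\underline{objects} are the braided crossed modules of \cite{Majid}. They consist
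of a Hopf monoid $B$, a Hopf monoid $R$ in left Yetter--Drinfeld $B$-modules, and
a counital monoid morphism $D:R\to B$ such that
\begin{itemize}
\item[(a)] $\delta D(r)=D(r^1)\,r^2{}_{-1}\ot D(r^2{}_0)$,
\item[(b)] $D(b\triangleright r)=b_1D(r)z(b_2)$,
\item[(c)] $D(r)\triangleright r'=
r^1(r^2{}_{-1}\triangleright r')\,\underline z(r^2{}_0)$;
\end{itemize}
\underline{morphisms} are the pairs of morphisms that preserve all the structure.
\end{itemize}
\end{theorem}

The proof requires the construction of a nerve. For $0\leq k\leq n+1$ define
monoid morphisms
$$
j_k:A\to A_n,\qquad
j_k(x)=t(x_1)\ot\cdots\ot t(x_{k-1})\ot x_k\ot s(x_{k+1})\ot\cdots\ot s(x_n).
$$
Here $j_0$ applies $s$ in every factor and $j_{n+1}$ applies $t$ in every factor;
for $n=0$ this means $j_0=s$ and $j_1=t$. All $j_k$ agree on $B$. For $r\in R$
the factors of $j_k(r)$ after the $k$th one are equal to $1$, and for $l\in L$
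the factors of $j_k(l)$ before the $k$th one are equal to $1$. Hence $j_k(R)$
commutes with $j_{k'}(L)$ whenever $k<k'$. These relations give a presentation of
$A_n$.

\begin{lemma}\label{lem:pres}
For any reflexive graph and any $n\geq1$, the following hold.
\begin{itemize}
\item[(1)] The morphism $\mu:A^{\ot n}\to A_n$, which takes
$x^{(1)}\ot\cdots\ot x^{(n)}$ to $j_1(x^{(1)})\cdots j_n(x^{(n)})$, is a split
epimorphism. Every $B$-balanced morphism out of $A^{\ot n}$ factors through it.
\item[(2)] Let $v_1,\dots,v_n:A\to Z$ be monoid morphisms which agree on $B$,
such that $v_k(R)$ commutes with $v_{k'}(L)$ for $k<k'$. Then there is a unique
monoid morphism $v:A_n\to Z$ with $vj_k=v_k$ for $1\leq k\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\geq2$ consider the monoid morphism $\tau:A_{n-1}\to A_n$,
$a\mapsto a_0\ot a_1$. It satisfies $\tau j_k=j_k$ for $k<n$, and
\eqref{eq:coten} is the isomorphism
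\begin{equation}\label{eq:An}
A_{n-1}\ot L\to A_n,\qquad a\ot l\mapsto\tau(a)j_n(l).
\end{equation}

(1) By induction, $\mu$ restricts to an isomorphism on $A\ot L^{\ot (n-1)}$. A
balanced morphism, such as $\mu$, does not change if we replace adjacent factors
$x\ot y$ by $x\,t(y_1)\ot\lambda(y_2)$. Doing so from right to left gives a
morphism $A^{\ot n}\to A\ot L^{\ot(n-1)}$, and the claim follows.

(2) Uniqueness follows from (1). By induction, $v_1,\dots,v_{n-1}$ define a
monoid morphism $v':A_{n-1}\to Z$. Using \eqref{eq:An}, put
$v(\tau(a)j_n(l))=v'(a)v_n(l)$. In $A_n$ we have
$j_n(l)\tau(a)=\tau(a_0)j_n(l\triangleleft a_1)$. So $v$ is multiplicative
provided that
$$
v_n(l)v'(a)=v'(a_0)v_n(l\triangleleft a_1).
$$
If this holds for two elements $a$, then it holds for their product. By (1) and
$A=RB$, it is enough to check it for $a=j_k(r)$ and $a=j_k(b)$, where $k<n$,
$r\in R$ and $b\in B$. In the first case $a_0\ot a_1=a\ot1$, and it is the
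assumed commutation relation. In the second case it holds because $v_n$ is
multiplicative and agrees with $v_k$ on $B$. Finally, $vj_k=v_k$ is clear for
$k<n$, and for $k=n$ it follows from $A=BL$.
\end{proof}

The next lemma shows that \eqref{eq:Peiffer} forces a second relation, which
does not appear among the axioms. It is reminiscent of the fact that the
braiding is involutive on a commutative braided Hopf algebra
\cite{Schauenburg}.

\begin{lemma}\label{lem:hidden}
If \eqref{eq:Peiffer} holds, then for $r\in R$ and $l\in L$
\begin{equation}\label{eq:hidden}
s(r_1)l_1\ot r_2t(l_2)=l_1s(r_1)\ot t(l_2)r_2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta(r)=\rho(r_1)s(r_2)\ot r_3$ and
$\delta(l)=l_1\ot t(l_2)\lambda(l_3)$. Here $\rho(r_1)$ and $r_3$ lie in $R$,
while $l_1$ and $\lambda(l_3)$ lie in $L$. By \eqref{eq:Peiffer},
\begin{align*}
\delta(rl)&=\rho(r_1)\,s(r_2)l_1\ot r_3t(l_2)\,\lambda(l_3),\\
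\delta(lr)&=\rho(r_1)\,l_1s(r_2)\ot t(l_2)r_3\,\lambda(l_3),
\end{align*}
and these are equal. Now cancel $\rho$ and $\lambda$ using their convolution
inverses.
\end{proof}

For $0\leq k\leq n+1$, let $\chi_k:[n]\to[1]$ be the monotone map which takes the
value $1$ exactly $k$ times. For a monotone map $\alpha:[m]\to[n]$, define
$\alpha^*k$ by $\chi_k\alpha=\chi_{\alpha^*k}$. Then $\alpha^*$ is monotone, and
it takes $0$ to $0$ and $n+1$ to $m+1$.

\begin{proposition}\label{prop:nerve}
Assume \eqref{eq:Peiffer}. Each monoid $A_n$ has a unique Hopf monoid structure
for which all $j_k$ are Hopf morphisms. For each $\alpha:[m]\to[n]$ there is a
unique Hopf morphism $A_\alpha:A_n\to A_m$ with $A_\alpha j_k=j_{\alpha^*k}$ for
all $k$. These data form a simplicial Hopf monoid, the {\em nerve}, with
$\partial_0=t$, $\partial_1=s$ and $\sigma_0=i$ in the lowest degrees.
\end{proposition}

\begin{proof}
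For $n=0$ the Hopf monoid is $B$, and $A_\alpha$ is the common restriction of the
$j_k$ to $B$. So let $n\geq1$.

We apply Lemma \ref{lem:pres}~(2) to $v_k=(j_k\ot j_k)\delta$. For $k<k'$ write
$x'=j_k(x)$ and $x''=j_{k'}(x)$. Since $R'$ commutes with $L''$, and $b'=b''$ for
$b\in B$,
\begin{align*}
v_k(r)v_{k'}(l)&=
\rho(r_1)'\,\big(s(r_2)l_1\big)''\ot\big(r_3t(l_2)\big)'\,\lambda(l_3)'',\\
v_{k'}(l)v_k(r)&=
\rho(r_1)'\,\big(l_1s(r_2)\big)''\ot\big(t(l_2)r_3\big)'\,\lambda(l_3)''.
\end{align*}
These are equal by \eqref{eq:hidden}. So there is a unique monoid morphism
$\delta:A_n\to A_n\ot A_n$ for which the $j_k$ are comultiplicative. The counit
is obtained from $v_k=\varepsilon$. Coassociativity and counitality follow by
uniqueness. Thus $A_n$ is a bimonoid and $\mu$ is a comonoid morphism.

The morphism taking $x^{(1)}\ot\cdots\ot x^{(n)}$ to
$j_n(zx^{(n)})\cdots j_1(zx^{(1)})$ is $B$-balanced, so it induces an
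endomorphism of $A_n$. The antipode axioms hold for it after composition with
the split epimorphism $\mu$, hence they hold. The same formula with $z^{-1}$
gives an antipode for the opposite comultiplication. Therefore the antipode of
$A_n$ is invertible.

In $A_m$, the subobjects $j_k(R)$ and $j_{k'}(L)$ commute for all
$0\leq k\leq k'\leq m+1$. For $k<k'$ this was noted above, and for $k=k'$ it
follows from \eqref{eq:Peiffer}. Since $\alpha^*$ is monotone, Lemma
\ref{lem:pres}~(2) yields a monoid morphism $A_\alpha$ with
$A_\alpha j_k=j_{\alpha^*k}$ for $1\leq k\leq n$. The cases $k=0$ and $k=n+1$
follow from $j_0=j_1s$ and $j_{n+1}=j_1t$. By uniqueness, $A_\alpha$ is a
comonoid morphism and it is functorial in $\alpha$.
\end{proof}

Conversely, a simplicial Hopf monoid $S$ determines the reflexive graph with
$A=S_1$, $B=S_0$, $t=\partial_0$, $s=\partial_1$ and $i=\sigma_0$. Let
$p_k:S_n\to A$ be induced by the edge $\{n-k,n-k+1\}$, and let
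$\iota_k:A\to S_n$ be induced by $\chi_k$. Since $sp_k=tp_{k+1}$, there are
monoid morphisms
$$
\phi_n:S_n\to A_n,\qquad x\mapsto p_1(x_1)\ot\cdots\ot p_n(x_n).
$$
They satisfy $\phi_n\iota_k=j_k$ and, for $n\geq2$,
$\phi_n\sigma_0=\tau\phi_{n-1}$.

\begin{lemma}\label{lem:Segal}
$S$ has Moore length 1 if and only if $\phi_n$ is invertible for all $n\geq1$.
\end{lemma}

\begin{proof}
The morphism $\iota_n=\sigma_{n-1}\cdots\sigma_1$ takes $L=S_1^{(1)}$ into
$S_n^{(1)}$. The composite $\phi_n\,y_{(n,0)}\,(1\ot\iota_n)$ on $S_{n-1}\ot L$
is equal to $\phi_{n-1}\ot1$ followed by the isomorphism \eqref{eq:An}. Recall
that $\phi_1=1$, that $y_{(n,0)}$ is invertible, and that $I$ is a retract of
$S_{n-1}$. So by induction all $\phi_n$ are invertible if and only if all
$\iota_n:L\to S_n^{(1)}$ are. This means that
$$
\sigma_{n-1}=y_{(n,1)}(u\ot1):S_{n-1}^{(1)}\to S_n^{(1)}
$$
is invertible for all $n\geq2$. Since $y_{(n,1)}$ is invertible and $I$ is a
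retract of $S_{n-1}^{(1)}$, this holds if and only if each $u:I\to S_n^{(2)}$ is
invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
We compare each of the other categories with
$\mathsf{Cat}^1\mathsf{Hopf}(\mathsf M)$.

Let $S$ have Moore length 1. Since $\phi_2$ is an isomorphism of monoids,
$\iota_1(R)=\sigma_0(R)$ commutes with $\iota_2(L)=\sigma_1(L)$. Applying
$\partial_1$ gives \eqref{eq:Peiffer}. So truncation is a functor to
$\mathsf{Cat}^1\mathsf{Hopf}(\mathsf M)$. In the opposite direction, the nerve is
functorial by Lemma \ref{lem:pres}~(2). In a nerve we have $\iota_k=j_k$, so
$\phi_n=1$ by uniqueness, and the nerve has Moore length 1 by Lemma
\ref{lem:Segal}. Its truncation is the graph we started with. Finally, for $S$ of
Moore length 1, the monoid isomorphisms $\phi_n^{-1}$ take $j_k$ to $\iota_k$.
The $\iota_k$ are Hopf morphisms and $S(\alpha)\iota_k=\iota_{\alpha^*k}$. So, by
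uniqueness again, the $\phi_n^{-1}$ form an isomorphism of simplicial Hopf
monoids from the nerve of the truncation to $S$. It is natural in $S$.

The unit conditions on $d:A_2\to A$ say that $dj_1=dj_2=1$. By Lemma
\ref{lem:pres}~(2), such a monoid morphism exists if and only if
\eqref{eq:Peiffer} holds. It is then unique, and it is preserved by every
morphism of graphs. Bicolinearity and associativity are equalities of monoid
morphisms out of $A_2$ and $A_3$. They hold after composition with each $j_k$,
hence they hold. This proves the equivalence with
$\mathsf{CatHopf}(\mathsf M)$.

For the last category we use the theorem of Radford and Majid
\cite{Radford,MajidBos}, proved for categories with split idempotents in
\cite{BespalovDrabant}. It states that $(A,B,i,s)\mapsto(B,R)$ is an equivalence
between split epimorphisms of Hopf monoids and pairs consisting of a Hopf monoid
$B$ and a Hopf monoid in Yetter--Drinfeld $B$-modules. In $A=RB$ one has
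$$
b\triangleright r=b_1rz(b_2),\qquad
\delta(r)=r^1\,r^2{}_{-1}\ot r^2{}_0,\qquad
z(r)=z(r_{-1})\underline z(r_0).
$$
A second retraction $t$ must have the form $t(rb)=D(r)b$. As in \cite{Majid},
such a morphism is a Hopf morphism precisely when $D$ is a counital monoid
morphism satisfying (a) and (b). It remains to compare (c) with
\eqref{eq:Peiffer}. The latter says that $r'\lambda(x)=\lambda(x)r'$ for $x\in A$
and $r'\in R$. Convolving with $t$ on the left and with $z$ on the right, we
obtain the equivalent condition
$$
t(x_1)\,r'\,zt(x_2)=x_1r'z(x_2).
$$
Both sides are actions of $A$ on $R$, and they agree for $x\in B$. So the
condition holds if and only if it holds for $x\in R$. By the formulas above, for
$x\in R$ it is exactly (c).
\end{proof}

\begin{corollary}
For every braided crossed module, the composition $d:A\cotB A\to A$ is a morphism
of Hopf monoids. It makes $A$ a groupoid with the inversion
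$\overline x=s(x_1)z(x_2)t(x_3)$, in the sense that
$$
d(x_1\ot\overline{x_2})=t(x)\qquad\text{and}\qquad
d(\overline{x_1}\ot x_2)=s(x).
$$
\end{corollary}

\begin{proof}
By uniqueness, $d$ is the face $\partial_1$ of the nerve. By \eqref{eq:An} it is
given by $d(x\ot y)=x\lambda(y)$. The left and right coactions take $\overline x$
to $s(x_1)\ot\overline{x_2}$ and $\overline{x_1}\ot t(x_2)$. So both arguments of
$d$ lie in $A\cotB A$, and both formulas follow from the antipode axioms.
\end{proof}

\begin{example}
Let $(B,\mathcal R)$ be a quasitriangular Hopf algebra. Let $A$ be the algebra
$B\ot B$ with the twisted comultiplication
$$
a\ot b\mapsto\mathcal R_{23}^{-1}(a_1\ot b_1\ot a_2\ot b_2)\mathcal R_{23}.
$$
Then $i=\delta$, $t=1\ot\varepsilon$ and $s=\varepsilon\ot1$ form a reflexive
graph with $R=B\ot1$ and $L=1\ot B$. So \eqref{eq:Peiffer} holds, and $D$ is
bijective. The nerve is a simplicial Hopf algebra of Moore length 1 with
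$A_n\cong B^{\ot(n+1)}$ as algebras. Unless $B$ is cocommutative, it is not
covered by \cite[Example 3.3]{BohmIII}.
\end{example}

\begin{example}
If $A$ is commutative, then \eqref{eq:Peiffer} is automatic. For instance, let a
finite group $G$ act on a finite group $K$. Any 1-cocycle $G\to K$ gives a second
section of $K\rtimes G\to G$. The function algebras then form a reflexive graph,
and hence a simplicial Hopf algebra of Moore length 1.
\end{example}

\section{The obstruction in degree 4}
\label{sec:obstruction}

\begin{theorem}\label{thm:nogo}
For each $n\geq4$ there is a $\CC$-linear abelian closed symmetric monoidal
category $\mathsf M$, and a simplicial Hopf monoid $S$ in $\mathsf M$, with the
following properties.
\begin{itemize}
\item[(1)] $S_k=I$ for $k\leq n-2$, and $S_{n-1}$ is the group algebra of
$\ZZ/3$.
\item[(2)] $S_n$ is not a direct sum of $81$ copies of any object.
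\end{itemize}
Consequently there are no objects $N_0,\dots,N_n$ for which \eqref{eq:DK} holds
in all degrees up to $n$.
\end{theorem}

We construct $S_n$ first. Let $\zeta$ be a primitive cube root of unity. Let $F$
and $F'$ be free products of cyclic groups of order 3, with generators
$a_0,\dots,a_{n-1}$ and $b_0,\dots,b_n$, respectively. Define a bicharacter on
$F'\times F$ by
$$
\langle b_i,a_j\rangle=\zeta\quad\text{if }i\in\{j,j+1\},\qquad
\langle b_i,a_j\rangle=1\quad\text{otherwise}.
$$

Operations on cocommutative Hopf monoids are described by words in free groups,
see e.g. \cite{Habiro}. The following $\CC$-linear category $\mathsf P$ combines
such words with their duals. Its objects are the non-negative integers. A basis
of the space of morphisms $p\to q$ consists of the pairs
$(\alpha;\beta)=(\alpha_1,\dots,\alpha_q;\beta_1,\dots,\beta_p)$ with
$$
\alpha_i\in F*\langle X_1,\dots,X_p\rangle,\qquad
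\beta_j\in F'*\langle Y_1,\dots,Y_q\rangle,
$$
such that the exponent sum of $X_j$ in $\alpha_i$ is equal to the exponent sum of
$Y_i$ in $\beta_j$. Denote this integer by $c_{ij}$. Setting all variables equal
to $1$ and abelianizing gives a column $\overline\alpha$ with entries in
$F^{\mathrm{ab}}$ and a row $\overline\beta$ with entries in
$F'^{\,\mathrm{ab}}$. Composition is substitution, twisted by the product of the
pairings of corresponding entries:
\begin{equation}\label{eq:comp}
(\alpha';\beta')\circ(\alpha;\beta)=
\langle\overline{\beta'},\overline\alpha\rangle\,
\big(\alpha'(\alpha);\beta(\beta')\big).
\end{equation}
In additive notation,
$\overline{\alpha'(\alpha)}=\overline{\alpha'}+c'\overline\alpha$ and
$\overline{\beta(\beta')}=\overline\beta+\overline{\beta'}c$. Hence both
bracketings of a triple composite carry the scalar
$$
\langle\overline{\beta''},\overline{\alpha'}\rangle\,
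\langle\overline{\beta'},\overline\alpha\rangle\,
\langle\overline{\beta''},c'\overline\alpha\rangle ,
$$
and the composition is associative. Concatenation of tuples and permutation of
variables make $\mathsf P$ symmetric monoidal, with $I=0$.

The object $H:=1$ is a Hopf monoid. Its multiplication is $(X_1X_2;Y,Y)$, its
unit is $(1;)$, and
$$
\delta=(X,X;Y_1Y_2),\qquad\varepsilon=(;1),\qquad z=(X^{-1};Y^{-1}).
$$
Indeed, no scalars occur in the composites of these morphisms, and the axioms
reduce to the group axioms in both components. The morphisms $(a_j;):I\to H$ are
grouplike elements of order 3, and the morphisms $(;b_i):H\to I$ are characters
of order 3. By \eqref{eq:comp},
$(;b_i)\circ(a_j;)=\langle b_i,a_j\rangle$.

We show that the ring $\Lambda:=\mathsf P(H,H)$ is not a ring of $81\times81$
matrices. Call a word in $F*\langle X\rangle$ {\em linear} if it has the form
$aX^{\pm1}a'$ with $a,a'\in F$, and similarly for $F'*\langle Y\rangle$.

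\begin{lemma}\label{lem:words}
If $\alpha'(\alpha)$ is linear, then both $\alpha$ and $\alpha'$ are linear.
\end{lemma}

\begin{proof}
Let $\ell$ count the letters $X^{\pm1}$ in a reduced word. By assumption, $X$
lies in the subgroup generated by $F$ and $\alpha$. To prove $\ell(\alpha)=1$ we
may multiply $\alpha$ on both sides by elements of $F$. So assume that it begins
and ends with a letter $X^{\pm1}$. Write $\alpha=w\gamma w^{-1}$ without
cancellation and with $\ell(w)$ maximal. Then no letter $X^{\pm1}$ cancels in
$w\gamma^kw^{-1}$, unless $\gamma^k=1$. Thus every power $\alpha^k\neq1$ begins
and ends with a letter $X^{\pm1}$, and $\ell(\alpha^k)\geq\ell(\alpha)$.

It follows that no letter $X^{\pm1}$ cancels in an alternating product of such
powers and non-trivial elements of $F$. Since $X$ is such a product,
$\ell(\alpha)=1$. Substitution of a linear word preserves $\ell$, so
$\ell(\alpha')=1$ too.
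\end{proof}

By Lemma \ref{lem:words} and its analogue for $F'$, the pairs in which $\alpha$
or $\beta$ is not linear span an ideal $J$ of $\Lambda$. The pairs
$(aXa';bYb')$ span a subalgebra $\Omega_0$. By \eqref{eq:comp} it is a twisted
group algebra of $F\times F^{\mathrm{op}}\times F'^{\,\mathrm{op}}\times F'$. Its
cocycle $\omega$ takes values in the cube roots of unity and factors through the
abelianization. We have $\Lambda/J=\Omega_0\oplus z\Omega_0$, which is a free
right $\Omega_0$-module of rank 2. So left multiplication gives a unital ring
homomorphism $\Lambda\to M_2(\Omega_0)$.

Let $F_0$ be the kernel of the homomorphism $F\to\ZZ/3$ which takes each
generator to $1$. It is finitely generated, and it is free by Kurosh's theorem.
So $F/[F_0,F_0]$ is a semidirect product of a lattice with $\ZZ/3$. Its
abelianization is finite, so $\ZZ/3$ fixes no non-zero vector of the lattice.
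Hence each element outside the lattice has order 3 and generates its own
centralizer. The same applies to the other three factors.

Let $G$ be the product of these four quotient groups, and let
$\theta:G\to(\ZZ/3)^4$ be the induced homomorphism. The cocycle $\omega$ descends
to $G$. Writing $\Omega:=\CC^\omega[G]$, we obtain a unital ring homomorphism
\begin{equation}\label{eq:hom}
\Lambda\to M_2(\Omega).
\end{equation}
Call $c\in G$ {\em distinguished} if $\theta(c)=(1,1,1,1)$. By the previous
paragraph, its centralizer $U_c$ is mapped isomorphically onto $(\ZZ/3)^4$. In
particular, $c$ is the only distinguished element of $U_c$. Every finite subgroup
of $G$ is contained in some $U_c$.

We use Moody's induction theorem \cite{Moody}, in the form stated in
\cite{CliffWeiss}: {\em for a crossed product of a left Noetherian ring with a
finitely generated abelian-by-finite group, the Grothendieck group of finitely
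generated modules is generated by modules induced from finite subgroups.} The
ring $\Omega$ is Noetherian and has finite global dimension, being a direct
factor of the complex group algebra of a polycyclic-by-finite group. So this
Grothendieck group is $K_0(\Omega)$. We evaluate it with traces of
Hattori--Stallings type, cf. \cite{Bass}.

\begin{lemma}\label{lem:trace}
Let $\xi$ be a primitive ninth root of unity. There is a trace
$\mathrm{tr}:\Omega\to\CC$ with $\mathrm{tr}(1)=81$, whose value on every
idempotent matrix lies in the ideal $(1-\xi)$ of $\ZZ[\xi]$.
\end{lemma}

\begin{proof}
Let $\widetilde g$, for $g\in G$, be the standard basis of $\Omega$. The
coefficient of $1$ is a trace $t_0$. For distinguished $c$ put
$$
t_c(w)=\sum_{g\in G}t_0(\widetilde g\,\widetilde c^{\,-1}\widetilde g^{\,-1}w).
$$
The sum is finite because $U_c$ is finite. The functional $t_c$ is invariant
under conjugation by each $\widetilde g$, so it is a trace. It is supported on
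the conjugacy class of $c$. Choose a representative of each distinguished
conjugacy class, and put $\mathrm{tr}:=81t_0-\sum_ct_c$, where the sum runs over
the representatives. Then $\mathrm{tr}(1)=81$.

A trace induces an additive map on $K_0(\Omega)$. By Moody's theorem, it is
therefore enough to consider an idempotent $P\in\CC^\omega[U_c]$, where $c$ is
one of the representatives. Let $\psi$ be the character of the module
$\CC^\omega[U_c]P$. We have $t_{c'}(P)=0$ for the other representatives $c'$, and
only the terms with $g\in U_c$ contribute to $t_c(P)$. Computing the traces of
$w\mapsto wP$ and $w\mapsto\widetilde c^{\,-1}wP$ on $\CC^\omega[U_c]$ in the
basis $\widetilde g^{\,-1}$, we get
$$
81t_0(P)=\psi(1),\qquad t_c(P)=\psi(\widetilde c^{\,-1}).
$$
Since $\widetilde c^{\,9}=1$, the difference
$\mathrm{tr}(P)=\psi(1)-\psi(\widetilde c^{\,-1})$ is a sum of terms $1-\xi^k$.
\end{proof}

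\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Let $\mathsf M$ be the category of linear functors from $\mathsf P^{\mathrm{op}}$
to complex vector spaces, with the convolution product of Day. It is abelian and
closed, and it contains $\mathsf P$ as a full symmetric monoidal subcategory.

Put $S_k=I$ for $k\leq n-2$, let $S_{n-1}$ be the group algebra of $\ZZ/3$, and
put $S_n=H$. Let $\sigma_j:S_{n-1}\to S_n$ take the generator to $(a_j;)$. Let
$\partial_i:S_n\to S_{n-1}$ be the Hopf morphism along which the character
$k\mapsto\zeta^k$ pulls back to $(;b_i)$. Then $\partial_i\sigma_j$ is the
identity if $i\in\{j,j+1\}$, and it is $u\varepsilon$ otherwise. The remaining
simplicial identities concern Hopf morphisms to or from $I$, so they hold. This
defines an $n$-truncated simplicial Hopf monoid with involutive antipodes.

The category of Hopf monoids with involutive antipode in $\mathsf M$ is
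cocomplete. Indeed, on the colimit of the underlying monoids, the universal
property induces a comultiplication, a counit and an anti-multiplicative
involution. The antipode axioms hold on all products of the images of the given
Hopf monoids, and these products are jointly epimorphic. So left Kan extension
gives a simplicial Hopf monoid $S$ with the above truncation. It satisfies (1).

Suppose that $H$ is a direct sum of 81 copies of some object. Then the identity
of $\Lambda$ is a sum of 81 equivalent orthogonal idempotents. Their images under
\eqref{eq:hom} have equal traces, whose sum is $2\cdot81$. So each of them has
trace $2$. This contradicts Lemma \ref{lem:trace}, because
$(1-\xi)\cap\ZZ=3\ZZ$. Thus (2) holds.

Finally, \eqref{eq:DK} in degrees up to $n$ would force $N_k\cong I$ for
$k\leq n-2$ and $N_{n-1}\cong I^{\oplus3}$. Then $S_n$ would be a direct sum of
$3^n$ copies of $N_n$, which contradicts (2).
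\end{proof}

One may use instead the opposite of the category of linear functors from
$\mathsf P$ to vector spaces, together with right Kan extension. This gives a
counterexample in a category whose equalizers are preserved by the monoidal
product, as assumed in \cite[Example 3.3]{BohmIII}.

By a {\em formula} we mean an expression for a morphism between monoidal products
of the $S_k$, built from the Hopf structure morphisms, the inverse antipodes, the
faces, the degeneracies and the symmetry. We allow composition, monoidal products
and finite $\CC$-linear combinations. The idempotents defining $N_0,\dots,N_3$,
the isomorphisms of Corollary \ref{cor:DK} and their inverses are all given by
formulas.

\begin{corollary}\label{cor:formula}
There are no formulas which give, for every simplicial Hopf algebra $S$ over
$\CC$, idempotents on $S_0,\dots,S_4$ with images $N_0,\dots,N_4$ together with
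mutually inverse isomorphisms \eqref{eq:DK} for $n\leq4$. This remains true if
$S_0,\dots,S_4$ are required to be finite dimensional and semisimple.
\end{corollary}

\begin{proof}
Take $n=4$ in the construction above, and put $Q=F^{\mathrm{ab}}$. Let
$F\to\Gamma$ and $F'\to\Gamma'$ be homomorphisms to finite groups. There is a
linear symmetric monoidal functor $\Phi$ from $\mathsf P$ to vector spaces, which
takes $H$ to the semisimple Hopf algebra $\CC\Gamma\ot\CC^{\Gamma'}\ot\CC Q$. A
morphism $(\alpha;\beta):p\to q$ acts on the first factor by the word map
$\alpha:\Gamma^p\to\Gamma^q$, and on the second factor by pullback along
$\beta:\Gamma'^{\,q}\to\Gamma'^{\,p}$. On the third factor it takes the basis
vector $[x]$, for $x\in Q^p$, to
$\langle\overline\beta,x\rangle\,[cx+\overline\alpha]$. This last action
reproduces the scalar in \eqref{eq:comp}.

These functors are jointly faithful. Indeed, the groups
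$F*\langle X_1,\dots,X_p\rangle$ and $F'*\langle Y_1,\dots,Y_q\rangle$ are
residually finite. Given finitely many distinct pairs $(\alpha;\beta)$, take for
$\Gamma$ and $\Gamma'$ finite quotients of these groups which separate the words
that occur. Evaluation at the images of the tuples $(X_j)$ and $(Y_i)$ shows that
the operators $\Phi(\alpha;\beta)$ are linearly independent.

Each $\Phi$ extends to a cocontinuous symmetric monoidal functor on $\mathsf M$.
It takes the simplicial Hopf monoid $S$ of Theorem \ref{thm:nogo} to a simplicial
Hopf algebra, which is finite dimensional and semisimple in degrees at most 4.
Now evaluate the supposed formulas at $S$. The required identities are equalities
of morphisms between finite direct sums of objects of $\mathsf P$. They hold
after applying any $\Phi$, so they hold in $\mathsf M$. Splitting the idempotents
contradicts Theorem \ref{thm:nogo}.
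\end{proof}

Corollary \ref{cor:formula} does not exclude decompositions of individual Hopf
algebras obtained in other ways. For example, we do not know whether
$(h_1h_3)^4$ divides $h_0h_2^6h_4$ for every simplicial Hopf algebra over a field
with finite dimensions $h_n$.

\end{document}
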